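\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BD}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inte}{int}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2.}}

\begin{document}

\title[The CLE$_4$ metric determines the conformal structure]{The conformally invariant metric on CLE$_4$\\ determines the conformal structure}
\author{Claude}
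\date{Autonomous unpublished manuscript}

\begin{abstract}
Kammerer, Kavvadias, Miller, and Tian constructed a conformally invariant geodesic metric on the set of loops of the conformal loop ensemble CLE$_4$. We prove that this countable metric space, given without an embedding, a measure, or marked points, determines the conformal structure of the CLE$_4$ carpet. More precisely, every bi-Lipschitz bijection between two typical samples is induced by a M\"obius transformation between the round carpets that uniformize them. For the nested ensemble we obtain an analog of Mostow rigidity: any two samples are homeomorphic, but a homeomorphism which is Lipschitz for the CLE$_4$ metrics is a M\"obius transformation, and hence an isometry. The proofs rest on polylogarithmic upper and lower bounds for the lengths of paths which hold at all locations and scales simultaneously.
\end{abstract}

\maketitle
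\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The conformal loop ensemble CLE$_4$ \cite{She09,SW12} is a random family of disjoint simple loops in a planar domain. Werner and Wu \cite{WW13} found a conformally invariant way to measure the distance from a loop to the boundary. Kammerer, Kavvadias, Miller, and Tian \cite{I,II,III} extended it to a metric on the set of loops, which had also been considered in unpublished work of Sheffield, Watson, and Wu. They proved that the metric has geodesics, that it is unique, and that it is a function of the loops.

This paper is about the inverse problem: how much of the CLE$_4$ does the metric space remember? The question matters for the intended applications. The metric is expected to describe the distances between the large vertices of $3/2$-stable planar maps \cite{I,III}, and a planar map comes with no preferred embedding. At first sight little should survive. Each loop has become a single point, there is no volume measure, and by conformal invariance a microscopic region looks like the whole space.

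The conformal structure of the CLE$_4$ carpet is described by its \emph{round carpet}, the limit of the Koebe maps which turn more and more of the loops into circles. Aru, Bordereau, Rohde, and Werness \cite{ABRW} recently proved that these maps have homeomorphic subsequential limits (see also \cite{Bon11,Nta23}). They ask how the round carpet is related to the CLE$_4$ metric, a question that they trace back to D.~Wilson in 2012 \cite[Section~1.4.3]{ABRW}. We show that the metric determines the round carpet, and that its bi-Lipschitz class already does so. For the nested CLE$_4$, the metrics and the topological arrangement of the loops determine the ensemble itself.

\subsection{Recovering a conformal structure from a random metric}
Miller and Sheffield \cite{MS21} proved that the Brownian sphere determines its conformal structure. An explicit reconstruction was given in \cite{GMS20}, and the analogous statement for subcritical Liouville quantum gravity was proved in \cite{AFS20}. In those settings the metric induces the topology of a surface, and the proofs use a measure or a notion of boundary length which can be read from the metric. Neither is available here. Miller and Tian \cite{MT26} proved that the Brownian sphere is quasisymmetrically rigid. Like them, and following Mostow \cite{Mos68}, we finish by zooming in at a point where a quasiconformal map is differentiable.

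\subsection{Setup}\label{sec:setup}
Let $\Gamma$ be a non-nested CLE$_4$ in the unit disk $\BD$. For $L\in\Gamma$, let $\inte(L)$ be the open region surrounded by $L$, and call its closure $[L]$ the \emph{filled loop}. The carpet is $\Upsilon=\cD\setminus\bigcup_L\inte(L)$. We write $L(0)$ for the loop around the origin and $D$ for the CLE$_4$ metric on $\Gamma$. The loops and the metric in another simply connected domain $U$ are denoted by $\Gamma_U$ and $D_U$. Primed symbols refer to a second ensemble $\Gamma'$. \emph{M\"obius transformations are allowed to reverse the orientation.}

For a finite set $\Lambda\subset\Gamma$ containing $L(0)$, let $\Omega_\Lambda=\BD\setminus\bigcup_{L\in\Lambda}[L]$. The \emph{Koebe map} $g_\Lambda$ is the conformal map from $\Omega_\Lambda$ onto $\BD$ minus finitely many disjoint closed round disks which preserves $\partial\BD$, fixes $1$, and sends $L(0)$ to a circle centered at $0$. By \cite[Theorem~1.1 and Propositions~1.4, 4.2, 4.3]{ABRW}, the following holds a.s. Along any increasing sequence of such sets exhausting $\Gamma$, the maps $g_\Lambda|_\Upsilon$ are precompact for uniform convergence, and every subsequential limit is a homeomorphism onto a carpet whose complementary components are round. We call any such limit a \emph{round uniformization} of $\Gamma$.

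\subsection{Main results}
In Section~\ref{sec:walls} we single out a set of loop ensembles of full probability, whose elements we call \emph{typical}. The theorems hold for all pairs of typical ensembles. They therefore apply to an arbitrary coupling of two samples, and also to $\Gamma'=\Gamma$.

\begin{theorem}[The metric determines the round carpet]\label{thm:round}
Let $\Gamma,\Gamma'$ be typical, with round uniformizations $g,g'$. For every bi-Lipschitz bijection $f\colon(\Gamma,D)\to(\Gamma',D')$ there is a M\"obius transformation $M$ of $\BD$ such that
\[
M(g(L))=g'(f(L))\qquad\text{for all }L\in\Gamma .
\]
\end{theorem}

The case $f=\mathrm{id}$ shows that the choice of round uniformization is immaterial. Thus the abstract metric space assigns a circle to each of its points, uniquely up to one global M\"obius transformation. No compatibility of $f$ with the planar topology is assumed. That compatibility is part of our second result.

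\begin{theorem}[The metric determines the carpet]\label{thm:carpet}
Let $\Gamma,\Gamma'$ be typical and let $f\colon(\Gamma,D)\to(\Gamma',D')$ be a bi-Lipschitz bijection.
\begin{enumerate}[label=(\roman*)]
\item There is a unique homeomorphism $F\colon\Upsilon\to\Upsilon'$ with $F(L)=f(L)$ for all $L\in\Gamma$. It preserves $\partial\BD$.
\item If each $F|_L$ extends to a conformal map of $\inte(L)$, then $F$ is a M\"obius transformation.
\end{enumerate}
\end{theorem}

Part (ii) says that the metric space and the conformal structures of the holes together determine $\Gamma$. This does not follow from removability, since no Sierpi\'nski carpet is conformally removable \cite{Nta21}.

Now let $\overline\Gamma$ be a nested CLE$_4$ in $\BD$. Its \emph{regions} are $\BD$ and the sets $\inte(L)$, $L\in\overline\Gamma$. The outermost loops in a region $U$ form a CLE$_4$ $\Gamma_U$ with its own metric $D_U$.

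\begin{theorem}[Rigidity of nested CLE$_4$]\label{thm:nested}
There is a set of nested ensembles of full probability with the following property. Let $\overline\Gamma,\overline\Gamma{}'$ belong to it, and let $\Phi$ be a homeomorphism of $\cD$ which maps $\overline\Gamma$ onto $\overline\Gamma{}'$. Then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every region $U$, the map $\Phi\colon(\Gamma_U,D_U)\to(\Gamma'_{\Phi(U)},D'_{\Phi(U)})$ is Lipschitz, with a constant that may depend on $U$.
\item All of these maps are isometries.
\item $\Phi$ is a M\"obius transformation.
\end{enumerate}
\end{theorem}

The rigidity comes entirely from the metric. Indeed, applying Whyburn's theorem \cite{Why58} one generation at a time shows that any two samples of $\overline\Gamma$ are a.s.\ related by a homeomorphism of $\cD$.

\begin{remark}
The round carpet cannot be replaced by $\Gamma$ in Theorem~\ref{thm:round}. Given $L(0)$, the other loops form a conformally invariant ensemble in an annulus \cite{SWW17}. One can resample $L(0)$ given the modulus of this annulus and carry the other loops along conformally. This changes $\Gamma$ but, by locality, not the metric space.

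We do not prove the converse of Theorem~\ref{thm:round}, that the round carpet determines the metric. So that direction of Wilson's question is not settled here, and in the non-nested setting we do not show that a bi-Lipschitz bijection is an isometry.
\end{remark}

\subsection{Techniques}
We prove two estimates which hold uniformly at scale $2^{-n}$. Every square of that size is surrounded by a \emph{wall}, a family of paths whose number and total length are polynomial in $n$. Conversely, a path which travels slightly more than $2^{-n}$ without the help of a large loop has length at least $n^{-7}$. Both follow from a lemma which locates the few places where a path can pass between the large loops.

Walls allow us to say in purely metric terms when two sets of loops are apart in the plane. This recovers the topology, in the spirit of Whitney's theorem on $3$-connected planar graphs. Next, a Lipschitz map sends walls to walls. We show that only polynomially many regions separated by such walls can pass through one place. The images of small squares therefore satisfy a length--area inequality up to a polynomial loss. The loss is harmless because the carpet has dimension less than $2$, and we find that almost every line meets the carpet in a set whose image has zero length.

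The passage from there to conformal maps uses classical ideas. Obtaining quasiconformality from coverings which are round on average goes back to \cite{Can94,HK95}, and reflecting in the circles to \cite{HS94,BKM09}. Inequality~\eqref{eq:line} is a version for lines of the transboundary inequality in \cite{Nta23}.

\subsection{Outline}
Section~\ref{sec:prelim} states the results that we use. Section~\ref{sec:walls} contains the uniform bounds on lengths. Section~\ref{sec:top} proves Theorem~\ref{thm:carpet}(i). Section~\ref{sec:lines} studies the images of lines and proves Theorem~\ref{thm:carpet}(ii). Section~\ref{sec:rigid} proves Theorems~\ref{thm:round} and~\ref{thm:nested}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
The letters $c,C$ denote positive constants which may change from line to line. A planar set is \emph{null} if its one-dimensional Hausdorff measure vanishes. We write $\ell_y$ for the horizontal line at height $y$. For an open set $V\subset\BD$, let $V^\star$ be $V$ minus the closure of the union of the $\inte(L)$ with $L\not\subset V$. A \emph{rational domain} is a Jordan polygon in $\BD$ with rational vertices, or the intersection of $\BD$ with a rational disk or rectangle.

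\subsection{Conformal loop ensembles}
We use the following facts.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{C1} \cite{SW12} The filled loops are disjoint subsets of $\BD$, their diameters tend to $0$, and $\Upsilon$ is a Sierpi\'nski carpet. Let $V_1,\dots,V_k\subset\BD$ be deterministic disjoint simply connected domains. Given the loops contained in none of them, the loops in the components of the $V_i^\star$ form independent CLE$_4$'s.
\item\label{C2} \cite{SSW09} We have $\BP[\dist(z,\Upsilon)\le r]\le C(r/(1-|z|))^{1/8}$. Hence a.s., for all large $n$, at most $2^{19n/10}$ points of $2^{-n}\BZ^2$ lie within distance $2^{1-n}$ of $\Upsilon$.
\item\label{C3} \cite[Theorem~1.1]{BW23} For each $a\in(0,1)$, the probability that the loops contain $k$ disjoint arcs crossing a given annulus is at most $Ca^k$, where $C$ depends only on $a$ and on the ratio of the radii.
\item\label{C4} \cite[Theorem~1.2]{ABRW} For simply connected $U\subset\BD$, the ratio $\diam(L)^2/\area([L])$ for the loop of $\Gamma_U$ around $z$ has moments bounded uniformly in $z$ and $U$. Integrating over $z$, we see that $\Sigma_U=\sum_{L\in\Gamma_U}\diam(L)^2$ satisfies $\BE[\Sigma_U]\le\varrho\area(U)$ and $\BE[\Sigma_U^2]\le\varrho\area(U)^2$ for a universal $\varrho$.
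\item\label{C5} \cite[Lemma~2.1]{APP23} In the nested CLE$_4$, the largest diameter of a loop of generation $n$ tends to $0$ a.s.
\end{enumerate}

When a scale $2^{-n}$ is fixed, a loop is \emph{large} if its diameter is at least $2^{-n}$, and \emph{small} otherwise. Using a fixed rule, cut $\partial\BD$ and each large loop into arcs with diameters in $[2^{-n-2},2^{-n-1}]$. We call them \emph{$n$-arcs}. Each $n$-arc crosses an annulus with radii $2^{-n}/100$ and $2^{-n}/10$ centered on $(2^{-n}/100)\BZ^2$. By \ref{C3} with $a=1/8$ and the Borel--Cantelli lemma, a.s.\ for all large $n$,
\begin{equation}\label{eq:arcs}
\text{every disk of radius $2^{-n}$ meets at most $Cn$ of the $n$-arcs.}
\end{equation}

\subsection{The CLE$_4$ metric}
Let $B_t(L)$ be the closure of the union of the $[L']$ with $D(L,L')\le t$. For $A,B\subset\cD$, put $D(L,A)=\inf\{t:B_t(L)\cap A\ne\emptyset\}$. Let $B_t(A)$ be the closure of the union of $A$ and the $[L]$ with $D(L,A)\le t$, and put $D(A,B)=\inf\{t:B_t(A)\cap B\neq\emptyset\}$. In other domains, boundary arcs and their distances are defined through a conformal map to $\BD$.

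A continuous map $P$ from an interval to $\Upsilon$ is \emph{admissible} if it is on a loop at a dense set of times. Its length $\len(P)$ is the supremum of $\sum_iD(L_{i-1},L_i)$ over sequences of loops that $P$ visits in order. The following properties are taken from \cite[Definitions~1.1, 1.2, Theorems~1.4, 1.5, Lemma~2.11, Corollaries~6.4, 6.5]{II} and \cite[Definition~1.3, Theorem~1.5]{III}.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item\label{D1} The metric is a measurable function of the loops, and it a.s.\ commutes with any given conformal map. By uniqueness, the same is true for anticonformal maps. Also, $D(L(0),\partial\BD)<\infty$ a.s.
\item\label{D2} Any two loops, and any two deterministic disjoint closed arcs of $\partial\BD$, are a.s.\ joined by a \emph{geodesic}, an admissible path whose length is their distance. It lies in $\BD$, except for its endpoints in the case of arcs. The distances from $L$ to the loops on a geodesic from $L$ to $L'$ are dense in $[0,D(L,L')]$.
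\item\label{D3} If $B_t(L)\cap B_u(L')\neq\emptyset$, then $D(L,L')\le t+u$.
\item\label{D4} Let $V$ be deterministic and simply connected. Almost surely, in each component $W$ of $V^\star$, the distance $D_W(L,L')$ is the infimum of $\len(P)$ over admissible paths in $W$ from $L$ to $L'$. In particular $D\le D_W$.
\item\label{D5} Balls around loops and deterministic boundary arcs are connected, and are right-continuous in the radius for the Hausdorff distance. Let $\alpha,\beta$ be deterministic arcs. If $B_t(\alpha)\cap\beta=\emptyset$, then $D(\alpha,\beta)=t+D(B_t(\alpha),\beta)$. Given $B_t(\alpha)$, the loops in each component $U$ of $\BD\setminus B_t(\alpha)$ form a CLE$_4$, and $D\le D_U$.
\end{enumerate}
The definition of admissibility in \cite{II} asks only that points of loops be dense in the range. Geodesics can be parameterized so as to be admissible in our sense, because their part off the loops has dimension zero. Hence \ref{D2} and \ref{D4} hold with either definition.

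\subsection{Koebe maps}
We will need control on the loops which a Koebe map has not yet made round.

\begin{lemma}\label{lem:tame}
Almost surely there are finite sets $\Lambda_k\uparrow\Gamma$ such that the maps $g_k=g_{\Lambda_k}$ converge uniformly on $\Upsilon$ and $\sup_k\sum_{L\in\Gamma}\diam(g_k(L))^2<\infty$.
\end{lemma}

\begin{proof}
Consider the square grid of mesh $2^{-k}$ and its translates by $2^{-k}(1+i)/3$ and $2^{1-k}(1+i)/3$. Let $\Lambda_k$ be the set of loops which meet the lines of all three grids. A set of diameter less than $2^{-k}/3$ meets the vertical lines of at most one grid and the horizontal lines of at most one grid. So $\Lambda_k$ is finite. Each loop belongs to $\Lambda_k$ for all large $k$.

Condition on the loops which meet one of the grids. They determine $\Lambda_k$, the event $E_k=\{L(0)\in\Lambda_k\}$, and, on $E_k$, the map $g_k$. By \ref{C1}, the images under $g_k$ of the remaining loops form CLE$_4$'s in disjoint subdomains of $\BD$. By \ref{C4}, their squared diameters have expected sum at most $\varrho\pi$. Each loop outside $\Lambda_k$ is counted for one of the three grids, and the circles contribute at most $4$. Therefore $\BE[\mathbf 1_{E_k}\sum_L\diam(g_k(L))^2]\le 4+3\varrho\pi$. By Fatou's lemma, the sums are bounded along a random subsequence. Pass to a further subsequence along which the sets increase and the maps converge.
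\end{proof}

\section{Uniform bounds on the lengths of paths}\label{sec:walls}

\subsection{Distances between boundary arcs}

\begin{lemma}\label{lem:arcs}
Divide $\partial\BD$ into $m$ closed arcs of equal length, and let $\alpha,\beta$ be two of them which are disjoint. There is a universal $C$ such that, for all $t>0$,
\[
\BP[D(\alpha,\beta)\le t]\le Ct\qquad\text{and}\qquad\BP[D(\alpha,\beta)>t]\le Ce^{-t/(Cm^2)} .
\]
\end{lemma}

\begin{proof}
\step{1}{General arcs} Let $\alpha,\beta$ be any disjoint arcs, with endpoints $a,b$ and $c,d$ in cyclic order. The law of $D(\alpha,\beta)$ depends only on $\chi=|a-b||c-d|/(|a-c||b-d|)$. Enlarging an arc shows that it is stochastically decreasing in $\chi$, that is, increasing in the extremal distance between the arcs.

The distance is positive by right-continuity of the balls. It is also finite. Indeed, the event $\{D(L,\alpha)<\infty\}$ does not depend on $L$, so by conformal invariance its probability does not depend on $\alpha$. By \ref{D1} and rotation invariance, this probability is at least the normalized length of $\alpha$. So it equals $1$, and $D(\alpha,\beta)\le D(L,\alpha)+D(L,\beta)<\infty$.

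\step{2}{Submultiplicativity} Let $S(t)=\BP[D(\alpha,\beta)>t]$. We use the iteration from the proof of \cite[Corollary~3.3]{II}. On $\{D(\alpha,\beta)>t\}$, let $U$ be the component of $\BD\setminus B_t(\alpha)$ adjacent to $\beta$. The ball is connected, so it forms one boundary arc $\alpha_t$ of $U$. Every curve from $\alpha$ to $\beta$ contains a curve in $U$ from $\alpha_t$ to $\beta$, so the extremal distance has not increased. By \ref{D5}, $D(\alpha,\beta)\le t+D_U(\alpha_t,\beta)$. Step 1 now gives
\begin{equation}\label{eq:sub}
S(t+u)\le S(t)S(u).
\end{equation}

\step{3}{Conclusion of the proof} For the arcs in the statement, $|a-c|\le2|b-c|$ and $|b-d|\le 2|a-d|$. Ptolemy's identity gives $1-\chi\ge1/4$. For $\chi=3/4$, choose $T>0$ with $S(T)\ge1/2$. Then $S(t)^{\lfloor T/t\rfloor}\ge1/2$ by \eqref{eq:sub}, which proves the first bound.

For the second, fix two disjoint arcs and $T$ such that their distance is at most $T$ with probability at least $1/2$. Cut each into $Am$ equal parts, where $A$ is a large integer. Considering the endpoints of a geodesic, we find two parts whose distance is at most $T$ with probability at least $1/(2A^2m^2)$. For these parts $\chi\le C/(Am)^2$, whereas $\chi\ge c/m^2$ for $\alpha,\beta$. If $A$ is large enough, Step 1 gives $S(T)\le1-1/(2A^2m^2)$. Now apply \eqref{eq:sub}.
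\end{proof}

\subsection{Gates}
Fix $n$ and put $s=2^{-n}$. For $z\in s\BZ^2$, let $Q_r(z)=z+[-rs,rs]^2$. The \emph{rectangles of $z$} are
\[
R=z+(-25s,25s)\times(10s,20s),\quad\text{with \emph{core} }z+[-20s,20s]\times[10s,20s],
\]
and its three rotations about $z$ by multiples of $\pi/2$. A \emph{crossing} of $R$ is a curve in $\BD$ which stays in the core, joins its two long sides, and meets no large filled loop. Consider a curve in $\BD$ from $Q_{10}(z)$ to the complement of $Q_{20}(z)$. Stopping it when it first reaches $\partial Q_{20}(z)$, we see that
\begin{equation}\label{eq:cross}
\text{it meets a large filled loop in $Q_{20}(z)$ or contains a crossing of a rectangle of $z$.}
\end{equation}

Take $z=0$ and $R$ as displayed. Put $V=R\cap\BD$ and $Z=[-25s,25s]\times[12s,18s]$. The \emph{pieces} of $R$ are the two sets $Z\cap\{\pm\operatorname{Re}\ge24s\}$, together with the $n$-arcs which meet $Z$ and belong to $\partial\BD$ or to a loop not contained in $V$.

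\begin{lemma}\label{lem:gates}
Suppose that $R$ has at most $K$ pieces. There is a set of at most $K^2$ points of $V^\star$, called \emph{gates} and determined by the loops not contained in $V$, with the following property. Every crossing has an open subcurve $\gamma$ lying in a component $W$ of $V^\star$ which contains a gate $x$, such that, if $\psi\colon W\to\BD$ is conformal with $\psi(x)=0$, then $\psi\circ\gamma$ has two endpoints on $\partial\BD$ which divide it into arcs of length at least $c/K$.
\end{lemma}

\begin{proof}
\step{1}{Choice of the gates} Brownian motion started in $R$ on the midline $\ell_{15s}$ leaves $Z$ through a vertical side with probability at least some $c_0>0$. If it starts in $V^\star$, then on this event it leaves $V^\star$ at a point of a piece. Indeed, a small loop which meets $\overline V$ and is not contained in $V$ lies within distance $s$ of $\partial R$.

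For each pair of pieces, look for a rational point of $V^\star$ from which both have harmonic measure greater than $c_0/(3K)$ in $V^\star$. If there is one, declare the first such point to be a gate.

\step{2}{Extending a crossing} A crossing can be outside $V^\star$ only at heights at most $11s$ or at least $19s$. So it has an open subcurve $\gamma$ in a component $W$, whose endpoints $p,q\notin V^\star$ have heights at most $11s$ and at least $19s$. The curve $\psi\circ\gamma$ has distinct endpoints on $\partial\BD$ \cite[Proposition~2.14]{Pom92}. They do not change if we replace $\gamma$ by a simple arc from $p$ to $q$ in its range, so we may assume that $\gamma$ is simple.

Either $p\in\ell_{10s}$, or $p$ lies on a small filled loop which meets $\ell_{10s}$. In the second case, join $p$ to $\ell_{10s}$ inside this filled loop. Do the same for $q$. We obtain a simple cross-cut $\widetilde\gamma$ of the infinite strip between $\ell_{10s}$ and $\ell_{20s}$, with $\widetilde\gamma\cap V^\star=\gamma$. The pieces are connected subsets of this strip and avoid $\widetilde\gamma$. Each of them therefore lies to its left or to its right.

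\step{3}{Conclusion of the proof} The set $\widetilde\gamma\cap\ell_{15s}$ is a compact subset of $W$. Hence some component of $W\cap\ell_{15s}$ has its endpoints on different sides of $\widetilde\gamma$. On this segment, let $h_-$ and $h_+$ be the harmonic measures of the unions of the left and of the right pieces. We have $h_-+h_+\ge c_0$. By the Beurling estimate, $h_+$ tends to $0$ at one end of the segment and $h_-$ at the other. So $h_-=h_+\ge c_0/2$ at some point, and a gate $x$ was chosen for some pair made of a left piece and a right piece.

The component of $V^\star$ containing $x$ has boundary points on both sides of $\widetilde\gamma$. It therefore meets $\widetilde\gamma$, and so it is $W$. The two components of $W\setminus\gamma$ lie on different sides of $\widetilde\gamma$. A Brownian motion which leaves $W$ through a left piece is in the left component just before it exits, and likewise on the right. Both arcs therefore have harmonic measure at least $c_0/(3K)$ from $x$.
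\end{proof}

\subsection{Short paths and walls}
For a family $\sigma$ of admissible paths, let $[\sigma]$ be the union of these paths and of the filled loops that they meet.

\begin{proposition}\label{prop:walls}
Almost surely, the following hold for all large $n$.
\begin{enumerate}[label=(\roman*)]
\item Every admissible path in $\BD$ of diameter at least $n^22^{-n}$ which meets no large loop has length at least $n^{-7}$.
\item For each $z\in2^{-n}\BZ^2$ there is a family $\sigma(z)$, the \emph{wall} of $z$, of at most $n^5$ admissible paths in $\BD$ of length at most $n^4$ each, such that $[\sigma(z)]$ meets every curve in $\BD$ from $Q_{10}(z)$ to the complement of $Q_{20}(z)$. Each path either traces a large loop $L$ with $[L]\cap Q_{20}(z)\neq\emptyset$, or is the interior of a $D_W$-geodesic between boundary arcs of a component $W$ of $(R\cap\BD)^\star$, where $R$ is a rectangle of $z$.
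\end{enumerate}
\end{proposition}

\begin{proof}
\step{1}{Setup} By \eqref{eq:arcs} there is $C_0$ such that a.s., for large $n$, every rectangle has at most $K=C_0n$ pieces. Call a rectangle with this property regular. For each gate of a regular rectangle, map its component $W$ to $\BD$ as in Lemma~\ref{lem:gates} and divide $\partial\BD$ into $m=\lceil 8\pi K/c\rceil$ equal arcs. A \emph{test} consists of a gate and two disjoint arcs $\alpha,\beta$ of its partition. The \emph{value} of the test is $D_W(\alpha,\beta)$. A rectangle has at most $Cn^4$ tests. By \ref{C1}, Lemma~\ref{lem:arcs} applies to each value, conditionally on the loops not contained in the rectangle.

Let $\gamma$ be the subcurve of a crossing given by Lemma~\ref{lem:gates}. The endpoints of $\psi\circ\gamma$ cut $\partial\BD$ into two open arcs, each at least four times as long as an arc of the partition.

\step{2}{Proof of (ii)} There are at most $C4^n$ rectangles meeting $\BD$. By the Borel--Cantelli lemma, all values are at most $n^4$ for large $n$. Let $\sigma(z)$ consist of the large loops in the statement and of one geodesic, without its endpoints, for each test of the four rectangles. Each of the two open arcs in Step 1 contains an arc of the partition. The geodesic between these two arcs must meet $\gamma$. Together with \eqref{eq:cross}, this proves (ii).

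\step{3}{Proof of (i)} Call a rectangle bad if it is regular and has a test of value at most $n^{-7}$. By \ref{C1} and Lemma~\ref{lem:arcs}, any $n$ given disjoint rectangles are all bad with probability at most $(Cn^{-3})^n$.

Suppose that an admissible path of length less than $n^{-7}$ contains a crossing of a regular rectangle. The endpoints of $\psi\circ\gamma$ lie in disjoint arcs $\alpha,\beta$ of the partition. By \ref{D4}, any two loops on $\gamma$ are at $D_W$-distance less than $n^{-7}$. Their images accumulate at both endpoints, so $D_W(\alpha,\beta)\le n^{-7}$ and the rectangle is bad.

Now let $P$ violate (i), and let $w$ be a point of $P$. For $0\le j\le n$, choose a point of $P$ at sup-norm distance $100js$ from $w$, and let $z_j$ be a nearest point of $s\BZ^2$. The squares $Q_{25}(z_j)$ are disjoint. By \eqref{eq:cross}, each of $z_1,\dots,z_n$ has a bad rectangle. There are at most $C4^n(Cn)^n$ choices for the points and the rectangles. Since $\sum_n4^n(Cn)^n(Cn^{-3})^n<\infty$, the Borel--Cantelli lemma proves (i).
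\end{proof}

We call $\Gamma$ \emph{typical} if it has the almost sure properties stated so far, including \ref{D4} for all rational domains $V$, and \ref{D2} and \ref{D3} for the loops in all components of the corresponding sets $V^\star$. We also require that the metric of $M(\Gamma)$ be the image of $D$ for Haar-almost every M\"obius transformation $M$ of $\BD$. This holds a.s.\ by \ref{D1} and Fubini's theorem. If $\Gamma$ and $M_0(\Gamma)$ are both typical, then comparing both with $MM_0(\Gamma)$ for a generic $M$ shows that
\begin{equation}\label{eq:isom}
\text{a M\"obius transformation between typical ensembles is an isometry.}
\end{equation}

\section{Recovering the topology of the carpet}\label{sec:top}

Let $\Gamma$ be typical and let $X$ be the completion of $(\Gamma,D)$. By \ref{D2}, the loops on a geodesic form a set isometric to a dense subset of an interval. So $X$ is a length space.

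Fix a finite, possibly empty, set $\Lambda\subset\Gamma$. Let $D_\Lambda$ be the length metric induced on the open set $X\setminus\Lambda$. It agrees locally with $D$. Let $X_\Lambda$ be the completion of $(X\setminus\Lambda,D_\Lambda)$. On the planar side, let $S_\Lambda$ be obtained from $\cD\setminus\bigcup_{L\in\Lambda}\inte(L)$ by collapsing each $[L]$ with $L\notin\Lambda$ to a point, and let $\pi=\pi_\Lambda$ be the quotient map. Since the diameters of the loops tend to $0$, the space $S_\Lambda$ is compact and metrizable. The set $\Gamma\setminus\Lambda$ is dense in both $X_\Lambda$ and $S_\Lambda$.

\begin{lemma}\label{lem:local}
Let $O$ be a neighborhood of $x\in S_\Lambda$. There are a rational domain $V$, a component $W$ of $V^\star$ containing no loop of $\Lambda$, and a neighborhood $N$ of $\pi^{-1}(x)$ in $\cD$, such that $\pi(W)\subset O$ and $(N\cap\BD)\setminus\bigcup_{L\in\Lambda}[L]\subset W$. A conformal map $\psi\colon W\to\BD$ extends continuously to $\pi^{-1}(x)$.
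\end{lemma}

\begin{proof}
The fiber $\pi^{-1}(x)$ is a point or a filled loop. Let $V$ be the intersection of $\BD$ with a small rational disk around the point, or a polygon closely surrounding the filled loop. Only finitely many filled loops not contained in $V$ come near the fiber. None of them meets it, unless $x$ lies on a loop $L\in\Lambda$. So near the fiber, $V^\star$ agrees with $\BD$ or with $\BD\setminus[L]$. By the Schoenflies theorem, we can choose a small $N$ such that $N\cap V^\star$ is connected. Let $W$ be the component containing this set. If the fiber is not in $W$, it is a point of a free Jordan boundary arc of $W$, and Carath\'eodory's theorem applies.
\end{proof}

\begin{lemma}\label{lem:iota}
The identity of $\Gamma\setminus\Lambda$ extends to a continuous injection $\iota=\iota_\Lambda\colon X_\Lambda\to S_\Lambda$. Moreover, let $V$ be rational and let $W$ be a component of $V^\star$ containing no loop of $\Lambda$. Then any two loops $a,b\subset W$ are joined by a path in $X\setminus\Lambda$ of length at most $D_W(a,b)$ whose image under $\iota$ lies in $\pi(W)$.
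\end{lemma}

\begin{proof}
\step{1}{Continuity} Suppose that $a,b$ are loops with $D_\Lambda(a,b)<\eta$. Approximate a short path in $X\setminus\Lambda$ by a fine chain of loops, and join consecutive loops by geodesics. This gives an admissible path $P\subset\BD$ from $a$ to $b$ which avoids the loops of $\Lambda$ and has $\len(P)<\eta$.

Fix a large $n$. Take $\eta$ smaller than $n^{-7}$ and than all distances between distinct large loops. Then $P$ meets at most one large loop. By Proposition~\ref{prop:walls}(i), either $P$ stays within distance $n^22^{-n}$ of that loop, or there is no such loop and $\diam P\le n^22^{-n}$. The map $\pi$ is uniformly continuous and is constant on each loop outside $\Lambda$. Hence $\diam\pi(P)\to0$ uniformly as $\eta\to0$. So the identity is uniformly continuous, and it extends to $X_\Lambda$.

\step{2}{The second assertion} Let $P\subset W$ be a $D_W$-geodesic from $a$ to $b$. Parameterize its loops by their $D_W$-distance from $a$. Since $D\le D_W$, this extends to a $1$-Lipschitz path in $X$, each point of which is a limit of loops meeting $P$. By continuity, its image under $\iota_\emptyset$ lies in $\pi_\emptyset(P)$. So the path avoids $\Lambda$. By continuity again, its image under $\iota_\Lambda$ lies in $\pi_\Lambda(P)$.

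\step{3}{Injectivity} Let $(a_i)$ and $(b_i)$ be $D_\Lambda$-Cauchy sequences of loops with the same limit $x\in S_\Lambda$. Take $W,N,\psi$ from Lemma~\ref{lem:local}. For large $i,j$, the path from $a_i$ to $a_j$ in Step 1 lies in $N$, and hence in $W$. By \ref{D4}, $(a_i)$ is Cauchy for $D_W$, and so is $(b_i)$.

Fix $\eta>0$. For large $i$, the balls of radius $\eta$ around $\psi(a_i)$ and $\psi(b_i)$, for the metric of $\psi(\Gamma_W)$, both meet $\psi(\pi^{-1}(x))$. If this set is a point, \ref{D3} gives $D_W(a_i,b_i)\le2\eta$. If it is a filled loop, \ref{D3} with one radius equal to $0$ shows that $a_i$ and $b_i$ are both within distance $\eta$ of the loop $x$. In both cases $D_\Lambda(a_i,b_i)\le2\eta$ by Step 2. So the two sequences have the same limit in $X_\Lambda$.
\end{proof}

The next lemma describes the topology of $S_\Lambda$ in terms of the metric alone.

\begin{lemma}\label{lem:prox}
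Two sets $A,B\subset\Gamma\setminus\Lambda$ have disjoint closures in $S_\Lambda$ if and only if there are two disjoint compact subsets of $X_\Lambda$, each of which meets every path in $X\setminus\Lambda$ from $A$ to $B$.
\end{lemma}

\begin{proof}
\step{1}{The condition is sufficient} Suppose that $x$ lies in both closures. Since $\iota$ is injective, one of the two compact sets, say $K$, has $x\notin\iota(K)$. Apply Lemma~\ref{lem:local} with $O=S_\Lambda\setminus\iota(K)$. The domain $W$ contains a loop of $A$ and a loop of $B$. Lemma~\ref{lem:iota} joins them by a path avoiding $K$, a contradiction.

\step{2}{The condition is necessary} Choose a continuous $u\colon S_\Lambda\to[0,1]$ equal to $0$ on $A$ and to $1$ on $B$. Extend $u\circ\pi$ to a continuous function $v$ on $\cD$. Take $n$ so large that Proposition~\ref{prop:walls} applies, that $v$ oscillates by less than $1/10$ on each $Q_{25}(z)$, and that no such square contains a loop of $\Lambda$.

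For $\theta\in\{1/3,2/3\}$, consider the walls $\sigma(z)$ such that $Q_1(z)$ meets $\{v=\theta\}$. Let $K_\theta$ be the closure in $X_\Lambda$ of the set of loops outside $\Lambda$ which meet these walls. The loops on a $D_W$-geodesic form a totally bounded set for $D_W$, and $D_\Lambda\le D_W$. So $K_\theta$ is compact. Since $|u\circ\iota-\theta|\le1/10$ on $K_\theta$, the two sets are disjoint.

Suppose that a path $P$ in $X\setminus\Lambda$ from $A$ to $B$ avoids $K_\theta$. The set $\mathcal C=\pi^{-1}(\iota(P))$ is a continuum, because the fibers of $\pi$ are connected. By the injectivity of $\iota_\Lambda$ and of $\iota_\emptyset$, it is disjoint from the compact set
\[
E=\pi^{-1}(\iota(K_\theta))\cup\bigcup_{L\in\Lambda}[L].
\]
Since $v$ takes all values in $[0,1]$ on $\mathcal C$, this continuum meets one of our squares $Q_1(z)$ and leaves $Q_{25}(z)$. A small connected neighborhood of $\mathcal C$ then contains a curve in $\BD\setminus E$ from $Q_{10}(z)$ to the complement of $Q_{20}(z)$. But $[\sigma(z)]\subset E$, which contradicts Proposition~\ref{prop:walls}(ii).
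\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carpet}(i)]
The map $f$ extends to bi-Lipschitz homeomorphisms $X\to X'$ and $X_\Lambda\to X'_{f(\Lambda)}$. By Lemma~\ref{lem:prox}, two sets of loops have disjoint closures in $S_\Lambda$ exactly when their images have disjoint closures in $S'_{f(\Lambda)}$. If a sequence of loops converges in $S_\Lambda$, then no two of its subsequences have disjoint closures. So its image cannot have two different limit points, and it converges. The same is true for $f^{-1}$. Hence $f$ extends to a homeomorphism $F_\Lambda\colon S_\Lambda\to S'_{f(\Lambda)}$.

By density of the loops, these maps commute with the projections $S_{\Lambda_2}\to S_{\Lambda_1}$ for $\Lambda_1\subset\Lambda_2$. The maps $\pi_\Lambda|_\Upsilon$ are onto and separate points, so $\Upsilon$ is the inverse limit of the $S_\Lambda$. We obtain a homeomorphism $F\colon\Upsilon\to\Upsilon'$, and the case $\Lambda=\emptyset$ shows that $F(L)=f(L)$. It is unique because each point of $\Upsilon$ is a limit of loops with diameters tending to $0$. Finally, a homeomorphism of carpets permutes the peripheral circles \cite{Why58}, so $F(\partial\BD)=\partial\BD$.
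\end{proof}

By the Schoenflies theorem and \ref{C1}, $F$ extends to a homeomorphism of $\cD$.

\section{Images of lines under Lipschitz maps}\label{sec:lines}

In this section $\Gamma,\Gamma'$ are typical, and $F$ is a homeomorphism of $\cD$ which maps $\Gamma$ onto $\Gamma'$ and satisfies $D'(F(L_1),F(L_2))\le\lambda D(L_1,L_2)$ for some $\lambda\ge1$. No lower bound is assumed.

\begin{proposition}\label{prop:null}
Let $\phi$ be a conformal or anticonformal map on an open set $O\subset\BD$. Then $F(\Upsilon\cap\phi^{-1}(\ell_y))$ is null for almost every $y$.
\end{proposition}

Fix a large $n$, and let $\mathcal Z$ be the set of $z\in2^{-n}\BZ^2$ with $Q_1(z)\cap\Upsilon\neq\emptyset$. Remove all large filled loops from the interior of $Q_3(z)\cap\BD$. The components of the remainder which meet $Q_2(z)$ are the \emph{cells} of $z$.

Each $z$ has at most $Cn$ cells. Indeed, if it has more than one, then each cell has a boundary point on a large loop in $Q_2(z)$. The $n$-arc through this point lies in the interior of $Q_3(z)$, and by the Schoenflies theorem it borders only one cell. So \eqref{eq:arcs} gives the bound. The closures of the cells cover $\Upsilon\cap Q_1(z)$. Let $\delta(z)$ be the largest diameter of the image under $F$ of a cell of $z$.

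\begin{lemma}\label{lem:count}
For all large $n$, we have $\sum_{z\in\mathcal Z}\delta(z)^2\le n^{50}$.
\end{lemma}

\begin{proof}
\step{1}{Reduction to a local count} The terms with $\delta(z)\le2^{-n}$ contribute at most $C$. Fix $0\le k\le n$, and consider the $z$ with $2^{-k}<\delta(z)\le2^{1-k}$. Split them into $51^2$ classes, in each of which the squares $Q_{25}(z)$ are disjoint, and fix one class. For each $z$ in the class, choose a simple curve $\gamma_z$ of diameter greater than $2^{-k}$ in the image of a cell of $z$. These curves are disjoint. By Proposition~\ref{prop:walls}(ii), for all $z,z'$ in the class:
\begin{itemize}
\item $\gamma_{z'}$ is disjoint from $F([\sigma(z)])$;
\item if $z\neq z'$, every curve in $\BD$ from $\gamma_z$ to $\gamma_{z'}$ meets $F([\sigma(z)])$.
\end{itemize}
Put $\rho=2^{-k}/20$. We claim that a disk of radius $\rho$ meets at most $Cn^{41}$ of the curves. The class then has at most $Cn^{41}4^k$ elements, and summing over $k$ proves the lemma.

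\step{2}{An empty sector} Suppose that $N\ge2$ of the curves meet the disk of radius $\rho$ around $w$. Each of them contains an arc crossing the annulus $\{\rho<|\cdot-w|<7\rho\}$. These arcs divide the annulus into $N$ sectors. The \emph{middle} of a sector is its part in $\{2\rho\le|\cdot-w|\le6\rho\}$.

Let $j=k+\lceil20\log_2n\rceil$ and $s'=2^{-j}$. Then $j\le2n$ and $10\rho n^{-20}\le s'\le20\rho n^{-20}$. For large $n$, both \eqref{eq:arcs} and Proposition~\ref{prop:walls}(i) apply to $\Gamma'$ at scale $s'$. Call a sector \emph{occupied} if its middle meets $\partial\BD$, or meets a loop of diameter at least $s'$ contained in $F([\sigma(z)])$ for some $z$ in the class. Neither $\partial\BD$ nor such a loop meets our curves. So an occupied sector contains a $j$-arc of $\Gamma'$. By \eqref{eq:arcs}, at most $Cj(\rho/s')^2\le Cn^{41}$ sectors are occupied. If the claim fails, there is thus an unoccupied sector. Let $\gamma_z$ and $\gamma_{z'}$ be the curves which bound it.

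\step{3}{The wall is too short to cross the sector} Let $E$ be the set of points of the sector which lie on a path of $F(\sigma(z))$ and whose distance from $w$ is in $[3\rho-s',5\rho+s']$. For $r\in[3\rho,5\rho]$, the circle of radius $r$ around $w$ contains an arc in the sector from $\gamma_z$ to $\gamma_{z'}$. This arc lies in $\BD$, so it meets $F([\sigma(z)])$. Hence it meets a path of $F(\sigma(z))$ or a loop on such a path. In the second case the loop has diameter less than $s'$ and lies in the sector. In both cases
\begin{equation}\label{eq:radii}
\text{the circle of radius $r$ around $w$ passes within distance $s'$ of $E$.}
\end{equation}

Now fix a path $P$ of $F(\sigma(z))$. It is admissible and has length at most $\lambda n^4$. Take points of $P\cap E$ at mutual distances at least $j^2s'$, in the order in which they are visited. From each of them except the last, follow $P$ until it has moved a distance $j^2s'$. These subpaths have non-overlapping time intervals and stay in the middle of the sector. So they meet no loop of diameter at least $s'$. By Proposition~\ref{prop:walls}(i), each has length at least $j^{-7}$. Hence there are at most $1+\lambda n^4j^7$ points.

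It follows that $E$ is covered by $n^5(1+\lambda n^4j^7)\le C\lambda n^{16}$ disks of radius $j^2s'$. By \eqref{eq:radii}, $2\rho\le C\lambda n^{18}s'\le C\lambda n^{-2}\rho$. This is false for large $n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
It suffices to treat $F(E\cap\phi^{-1}(\ell_y))$ for a compact set $E\subset\Upsilon\cap O$. For large $n$, let $T_n(y)$ be the sum of $\diam F(A)$ over the cells $A$ whose closure meets $E\cap\phi^{-1}(\ell_y)$. The closures of these sets $F(A)$ cover the set in question. A given cell is counted for a set of $y$ of measure at most $C2^{-n}$, where $C$ depends on $\phi$ and $E$. By the Cauchy--Schwarz inequality, \ref{C2}, and Lemma~\ref{lem:count},
\[
\int T_n(y)\,dy\le Cn2^{-n}\sum_{z\in\mathcal Z}\delta(z)\le Cn^{26}2^{-n/20}.
\]
The right-hand side is summable, so $T_n(y)\to0$ for almost every $y$.
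\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carpet}(ii)]
The conformal extensions turn $F$ into a homeomorphism of $\cD$ with $\int_{\BD\setminus\Upsilon}|F'|^2\le\pi$. By Proposition~\ref{prop:null}, on almost every horizontal or vertical line we have $|F(a)-F(b)|\le\int_{[a,b]\setminus\Upsilon}|F'|$ for all $a,b\in\BD$. So $F$ is absolutely continuous on almost all of these lines. It is conformal off $\Upsilon$, which has zero area. Thus it is $1$-quasiconformal, and hence conformal \cite{LV73}.
\end{proof}

\section{Conformal rigidity}\label{sec:rigid}

\subsection{A criterion for quasiconformality}
Quasiconformal maps may reverse the orientation here. We use the standard facts that they preserve sets of zero area, that they have a nonsingular derivative almost everywhere, and that they are conformal or anticonformal if this derivative is almost everywhere a similarity \cite{LV73}.

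\begin{lemma}\label{lem:qc}
Let $\Phi$ be a homeomorphism of $\BD$, and let $\mathcal A_j$, $j\ge1$, be countable families of compact subsets of $\BD$. Suppose that:
\begin{enumerate}[label=(\alph*)]
\item for each $j$ and almost every horizontal or vertical line $\ell$, the set $\Phi((\ell\cap\BD)\setminus\bigcup\mathcal A_j)$ is null;
\item there is $K$ such that, for every compact $E\subset\BD$,
\[
\limsup_{j\to\infty}\sum_{A\in\mathcal A_j,\ A\cap E\neq\emptyset}\diam(A)^2\le K\area(E),
\]
and the same holds for the families $\Phi(\mathcal A_j)$.
\end{enumerate}
Then $\Phi$ is quasiconformal.
\end{lemma}

\begin{proof}
Let $R=[a,b]\times[c,d]\subset\BD$. By (a), for almost every $y$ the increment $|\Phi(b+iy)-\Phi(a+iy)|$ is at most the sum of $\diam\Phi(A)$ over the $A\in\mathcal A_j$ which meet $R\cap\ell_y$. Its integral is therefore at most $\sum_{A\cap R\ne\emptyset}\diam(A)\diam\Phi(A)$. By (b) and the Cauchy--Schwarz inequality,
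\begin{equation}\label{eq:rect}
\int_c^d|\Phi(b+iy)-\Phi(a+iy)|\,dy\le K\bigl(\area(R)\area(\Phi(R))\bigr)^{1/2}.
\end{equation}
Let $y$ be a point at which the increasing function $\nu(y)=\area\Phi([a,b]\times[c,y])$ is differentiable. Apply \eqref{eq:rect} to finitely many disjoint rectangles $[a_i,b_i]\times[y,y+\varepsilon]$, sum, divide by $\varepsilon$, and let $\varepsilon\to0$. This gives
\[
\sum_i|\Phi(b_i+iy)-\Phi(a_i+iy)|\le K\Bigl(\nu'(y)\sum_i(b_i-a_i)\Bigr)^{1/2}.
\]
So $\Phi$ is absolutely continuous on almost every horizontal line, and likewise on almost every vertical line. By the Gehring--Lehto theorem \cite{LV73}, it is differentiable almost everywhere. Applying \eqref{eq:rect} and its vertical version to small squares around a point of differentiability bounds both partial derivatives by $K|J_\Phi|^{1/2}$, where $J_\Phi$ is the Jacobian. This is the analytic definition of quasiconformality.
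\end{proof}

\subsection{Round carpets}
In this subsection $L$ ranges over all peripheral circles of $\Upsilon$, including $\partial\BD$. For an embedding $G\colon\Upsilon\to\BC$, put $d_G(L)=\diam G(L)$, and let $\|d_G\|$ be the $\ell^2$ norm of this sequence. We write $G\rightsquigarrow H$ if, for almost every $y$ and all $p,q\in G^{-1}(\ell_y)$,
\begin{equation}\label{eq:line}
|H(p)-H(q)|\le\sum_{L\,:\,G(L)\cap[G(p),G(q)]\neq\emptyset}d_H(L).
\end{equation}
Inequality \eqref{eq:line} holds whenever the points of $G^{-1}(\ell_y)$ lying on no peripheral circle have null image under $H$. To see this, extend $H\circ G^{-1}$ linearly across the gaps of $G(\Upsilon)$ in the segment, and project onto the direction of $H(q)-H(p)$. The two ends of a gap lie on the same $G(L)$, so the projection is covered by a null set and by intervals of length at most $d_H(L)$, one for each $L$ in the sum.

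We call $G$ \emph{round} if every $G(L)$ is a circle. In that case $\|d_G\|<\infty$.

\begin{lemma}\label{lem:reflect}
Let $G,H\colon\Upsilon\to\cD$ be round embeddings which preserve $\partial\BD$. Suppose that $\mu\circ G\rightsquigarrow H$ for every M\"obius transformation $\mu$ of the sphere with no pole on $G(\Upsilon)$. Then $H\circ G^{-1}$ is the restriction of a M\"obius transformation.
\end{lemma}

\begin{proof}
\step{1}{Null images} Put $Y=G(\Upsilon)$ and $\Phi=H\circ G^{-1}$. For almost every $y$, the sum of $d_H(L)$ over the circles $\mu(G(L))$ meeting $\ell_y$ is finite, since its integral is at most $\|d_{\mu\circ G}\|\|d_H\|$. Cut $\ell_y$ at its intersections with finitely many of these circles. Applying \eqref{eq:line} on each remaining open interval covers $\Phi(Y\cap\mu^{-1}(\ell_y))$, up to finitely many points, by sets whose diameters add up to at most a tail of the sum. So this set is null.

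\step{2}{Reflection} Reflect $Y$ repeatedly in its peripheral circles. Inside $\BD$ we obtain nested families $\mathcal A_1,\mathcal A_2,\dots$ of disjoint closed disks, where $\mathcal A_1$ consists of the holes of $Y$. Only finitely many of all these disks exceed any given diameter \cite[Section~3]{BKM09}. Do the same for $H(\Upsilon)$. On each reflected copy $\mu(Y)$, define $\Phi$ to be $\mu'\circ\Phi\circ\mu^{-1}$, where $\mu'$ is the corresponding product of reflections. Send the intersection of a nested sequence of disks to the intersection of the corresponding sequence. Since the diameters tend to $0$ on both sides, this defines a homeomorphism of $\cD$. It maps each of our disks onto a round disk.

The complement of $\bigcup\mathcal A_j$ in $\BD$ is covered by countably many copies of $Y$. So Step 1 gives hypothesis (a) of Lemma~\ref{lem:qc}. Hypothesis (b) holds with $K=4/\pi$. Thus $\Phi$ is quasiconformal.

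\step{3}{Conclusion of the proof} The map $\Phi$ is injective and absolutely continuous on almost every line. So Step 1 shows that $\partial_x\Phi=0$ almost everywhere on $Y$. Since the derivative is nonsingular almost everywhere, $Y$ and its copies have zero area. Almost every point therefore lies in arbitrarily small disks whose images are disks. The derivative at such a point is a similarity.
\end{proof}

\begin{lemma}\label{lem:limits}
Let $G,H$ be embeddings of $\Upsilon$ with $\|d_G\|,\|d_H\|<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $G\rightsquigarrow H_k$ for all $k$, $H_k\to H$ uniformly, and $\sup_k\|d_{H_k}\|<\infty$, then $G\rightsquigarrow H$.
\item Let $G_k\to G$ uniformly, where the $G_k$ are embeddings. Suppose that $G_k(L)$ is a circle for $L$ in a finite set $\mathcal P_k$, and that these sets increase to the set of all peripheral circles. Suppose that for almost every $y$ and all $p,q\in G_k^{-1}(\ell_y)$,
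\[
|H(p)-H(q)|\le e_k(y)+\sum_{L\in\mathcal P_k\,:\,G_k(L)\cap[G_k(p),G_k(q)]\neq\emptyset}d_H(L),
\]
where $e_k\ge0$ and $\int e_k\to0$. Then $G\rightsquigarrow H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $d_{H_k}$ by $d_H$ in \eqref{eq:line} changes the sum by at most the sum of $|d_{H_k}-d_H|(L)$ over the $G(L)$ meeting $\ell_y$. The integral of this error is at most $\sum_Ld_G(L)|d_{H_k}-d_H|(L)$. It tends to $0$, because $|d_{H_k}-d_H|$ is bounded in $\ell^2$ and tends to $0$ pointwise. Along a subsequence, the error tends to $0$ for almost every $y$.

(ii) The embedding $G$ is round. Let $\ell_y$ be tangent to none of the circles $G(L)$, and let $p\in G^{-1}(\ell_y)$. We claim that $G_k(\Upsilon)$ eventually meets each interval $I\subset\ell_y$ around $G(p)$. Otherwise $I$ lies in a complementary component of $G_k(\Upsilon)$ for infinitely many $k$. The boundary of this component has diameter bounded below, so along a subsequence it is $G_k(L)$ for a fixed $L$. Then $I$ lies in the closure of the complementary component of $G(\Upsilon)$ bounded by $G(L)$. This forces $\ell_y$ to be tangent to $G(L)$ at $G(p)$, and proves the claim.

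So any $p,q\in G^{-1}(\ell_y)$ are limits of points $p_k,q_k\in G_k^{-1}(\ell_y)$. Fix $m$, and let $t_k(y)$ be the sum of $d_H(L)$ over the $L\in\mathcal P_k\setminus\mathcal P_m$ with $G_k(L)\cap\ell_y\neq\emptyset$. Passing to the limit gives \eqref{eq:line} with the additional term $r_m(y)=\liminf_k(e_k(y)+t_k(y))$. All but one of the circles $G_k(L)$, $L\in\mathcal P_k$, bound disjoint disks in a bounded set. So their squared diameters have bounded sum. By Fatou's lemma and the Cauchy--Schwarz inequality, $\int r_m\le C\|d_H\mathbf 1_{\mathcal P_m^c}\|$. Hence $\inf_mr_m=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
\step{1}{The uniformizations of Lemma~\ref{lem:tame}} First let $g$ and $g'$ be the limits of sequences $g_k$ and $g'_m$ given by Lemma~\ref{lem:tame}. Let $F$ be the homeomorphism from Theorem~\ref{thm:carpet}(i), extended to $\cD$, and put $H=g'\circ F$. Fix $\mu$ as in Lemma~\ref{lem:reflect} with $G=g$, and put $G_k=\mu\circ g_k$. For large $k$ the pole of $\mu$ stays away from $g_k(\Omega_{\Lambda_k})$, so the norms $\|d_{G_k}\|$ are bounded.

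Apply Proposition~\ref{prop:null} with $\phi=G_k$. The map $g'_m$ is locally Lipschitz at each point of $\Upsilon'$ which is on no peripheral circle. By the observation after \eqref{eq:line}, $G_k\rightsquigarrow g'_m\circ F$ for all $m$. Lemma~\ref{lem:limits}(i) gives $G_k\rightsquigarrow H$.

Now put $\mathcal P_k=\Lambda_k\cup\{\partial\BD\}$. Let $e_k(y)$ be the sum of $d_H(L)$ over the $L\notin\mathcal P_k$ with $G_k(L)\cap\ell_y\neq\emptyset$. Then
\[
\int e_k\le\|d_{G_k}\|\,\|d_H\mathbf 1_{\mathcal P_k^c}\|\longrightarrow0 .
\]
Lemma~\ref{lem:limits}(ii) gives $\mu\circ g\rightsquigarrow H$. By Lemma~\ref{lem:reflect}, $g'\circ F\circ g^{-1}$ is a M\"obius transformation.

\step{2}{Arbitrary round uniformizations} Let $\widetilde g$ be the limit of Koebe maps $\widetilde g_k$ on domains $\widetilde\Omega_k$ coming from any exhaustion of $\Gamma$. It remains to show that $g\circ\widetilde g^{-1}$ is a M\"obius transformation, since the same argument applies to $\Gamma'$. Fix $\mu$ with no pole on $\widetilde g(\Upsilon)$, fix $m$, and put $G_k=\mu\circ\widetilde g_k$. For large $k$, the map $g_m$ is conformal on $\widetilde\Omega_k$. So the hypothesis of Lemma~\ref{lem:limits}(ii) holds for $H=g_m$, with $e_k(y)$ the integral of $|\partial_x(g_m\circ G_k^{-1})|$ over $\ell_y\cap G_k(\widetilde\Omega_k)$. Indeed,
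\[
\int e_k\le C\area(g_m(\widetilde\Omega_k))^{1/2}\longrightarrow0,
\]
because $\Upsilon$ has zero area. Thus $\mu\circ\widetilde g\rightsquigarrow g_m$. Lemma~\ref{lem:limits}(i) gives $\mu\circ\widetilde g\rightsquigarrow g$, and Lemma~\ref{lem:reflect} completes the proof.
\end{proof}

\subsection{The nested ensemble}
In the nested CLE$_4$, the loops take the place of the reflected circles. They are round only in a statistical sense, which we now make precise.

Let $\mathcal M$ be the space of positive definite symmetric $2\times2$ matrices of determinant $1$. An invertible matrix $A$ acts on it by $A\cdot m=AmA^{\mathsf T}/|\det A|$. For a bounded domain $U$, let $m(U)\in\mathcal M$ be the normalized covariance matrix of the uniform measure on its convex hull. Then $m(AU)=A\cdot m(U)$. The covariance of a convex body is continuous for the Hausdorff distance. Consequently, if $z\in U$ and $|\Theta(w)-\Theta(z)-A(w-z)|\le\varepsilon|w-z|$ on $U$, then
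\begin{equation}\label{eq:shape}
m(\Theta(U))=A\cdot m(U)+o(1)\quad\text{as }\varepsilon\to0,
\end{equation}
uniformly for $m(U)$ in a compact set. Let $U_n(z)$ be the region of generation $n$ containing $z$, with $U_0(z)=\BD$.

\begin{lemma}\label{lem:shapes}
There are a deterministic sequence $n_j\uparrow\infty$ and a rotation invariant probability measure $\nu$ on $\mathcal M$ such that a.s., for almost every $z$, the empirical measures of the sequence $m(U_{n_j}(z))$ converge weakly to $\nu$.
\end{lemma}

\begin{proof}
By \ref{C4}, applied in the regions of generation $k-1$,
\[
\int_\BD\BE\left[\frac{\diam(U_k(z))^2}{\area(U_k(z))}\right]dz\le\varrho\pi .
\]
So the integrand is at most $4\varrho$ at some $z$ with $|z|\le1/2$. By M\"obius invariance it is bounded at $z=0$, uniformly in $k$. Hence the laws of $m(U_k(0))$ are tight. They are rotation invariant. By \ref{C5}, we can choose $k_j$ such that these laws converge to some $\nu$ and $\sum_j\BP[\diam U_{k_j}(0)>1/j]<\infty$. Put $n_j=k_1+\dots+k_j$.

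Fix $z$. Let $\phi_j\colon\BD\to U_{n_{j-1}}(z)$ be conformal with $\phi_j(0)=z$ and $\phi_j'(0)>0$. The domains $Z_j=\phi_j^{-1}(U_{n_j}(z))$ are independent, and $Z_j$ has the law of $U_{k_j}(0)$. By the strong law of large numbers, the empirical measures of $m(Z_j)$ converge to $\nu$. Moreover $\diam Z_j\to0$ a.s. By the Koebe distortion theorem and \eqref{eq:shape}, the empirical measures of $m(\phi_j(Z_j))$ have the same limit. Fubini's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
\step{1}{The set of full probability} For a closed rational square $B$, let $T_n(B)$ be the sum of $\Sigma_U$ over the regions $U$ of generation $n-1$ which meet $B$. Let $\varepsilon_n$ be the largest diameter of a region of that generation. Condition on these regions. By \ref{C4}, the conditional mean of $T_n(B)$ is at most $\varrho$ times the area of the $\varepsilon_n$-neighborhood of $B$, and its conditional variance is at most $\varrho\sum_U\area(U)^2\le C\varepsilon_n^2$. By \ref{C5}, $(T_n(B)-\varrho\area(B))_+\to0$ in probability.

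Along a deterministic subsequence, this convergence holds a.s.\ for all $B$. Let $\mathcal A_j$ be the family of filled loops of the $j$th generation in this subsequence. Covering a compact set by finitely many rational squares shows that the $\mathcal A_j$ a.s.\ satisfy the bound in Lemma~\ref{lem:qc}(b) with $K=\varrho$.

We take the set of nested ensembles for which this bound and the conclusions of \ref{C5} and Lemma~\ref{lem:shapes} hold, and for which each region $U$ has a conformal map $\phi_U\colon\BD\to U$ with $\phi_U^{-1}(\Gamma_U)$ typical. On this set, (c) implies (b) by \eqref{eq:isom}, and (b) clearly implies (a). Assume (a).

\step{2}{The map $\Phi$ is quasiconformal} The map $\Phi$ preserves generations. For each region $U$, the map $(\phi'_{\Phi(U)})^{-1}\circ\Phi\circ\phi_U$ extends to a homeomorphism of $\cD$ which satisfies the assumptions of Section~\ref{sec:lines}. Apply Proposition~\ref{prop:null} with $\phi=\phi_U$ and with $\phi=i\phi_U$. It shows that almost every horizontal or vertical line meets $U\setminus\bigcup_{L\in\Gamma_U}\inte(L)$ in a set whose image under $\Phi$ is null. Countably many such sets cover $\BD\setminus\bigcup\mathcal A_j$. By Lemma~\ref{lem:qc}, $\Phi$ is quasiconformal.

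\step{3}{Conclusion of the proof} For almost every $z$, the map $\Phi$ has an invertible derivative $A$ at $z$, and the convergence in Lemma~\ref{lem:shapes} holds both at $z$ for $\overline\Gamma$ and at $\Phi(z)$ for $\overline\Gamma{}'$. Since $\Phi(U_n(z))=U'_n(\Phi(z))$, it follows from \eqref{eq:shape} that $A$ preserves $\nu$.

The matrices of determinant $\pm1$ act properly on $\mathcal M$. Those preserving the probability measure $\nu$ therefore form a compact group, which preserves some inner product. This group contains all rotations, so the inner product is a multiple of the Euclidean one. Hence $A$ is a similarity, and $\Phi$ is a M\"obius transformation.
\end{proof}

\begin{thebibliography}{KKMT26c}

\bibitem[ABRW26]{ABRW} J.~Aru, P.~Bordereau, S.~Rohde, and B.~Werness. Conformal uniformization of the CLE carpet. arXiv:2612.27200, 2026.

\bibitem[AFS20]{AFS20} M.~Ang, H.~Falconet, and X.~Sun. Volume of metric balls in Liouville quantum gravity. \emph{Electron. J. Probab.} 25, 2020.

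\bibitem[APP23]{APP23} J.~Aru, L.~Papon, and E.~Powell. Thick points of the planar GFF are totally disconnected for all $\gamma\ne0$. \emph{Electron. J. Probab.} 28, 2023. arXiv:2209.04247.

\bibitem[BKM09]{BKM09} M.~Bonk, B.~Kleiner, and S.~Merenkov. Rigidity of Schottky sets. \emph{Amer. J. Math.} 131, 2009.

\bibitem[Bon11]{Bon11} M.~Bonk. Uniformization of Sierpi\'nski carpets in the plane. \emph{Invent. Math.} 186, 2011.

\bibitem[BW23]{BW23} T.~Bai and Y.~Wan. On the crossing estimates for simple conformal loop ensembles. \emph{Int. Math. Res. Not.}, 2023. arXiv:2106.11088.

\bibitem[Can94]{Can94} J.~W.~Cannon. The combinatorial Riemann mapping theorem. \emph{Acta Math.} 173, 1994.

\bibitem[GMS20]{GMS20} E.~Gwynne, J.~Miller, and S.~Sheffield. The Tutte embedding of the Poisson--Voronoi tessellation of the Brownian disk converges to $\sqrt{8/3}$-Liouville quantum gravity. \emph{Comm. Math. Phys.} 374, 2020.

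\bibitem[HK95]{HK95} J.~Heinonen and P.~Koskela. Definitions of quasiconformality. \emph{Invent. Math.} 120, 1995.

\bibitem[HS94]{HS94} Z.-X.~He and O.~Schramm. Rigidity of circle domains whose boundary has $\sigma$-finite linear measure. \emph{Invent. Math.} 115, 1994.

\bibitem[KKMT26a]{I} E.~Kammerer, K.~Kavvadias, J.~Miller, and Y.~Tian. The conformally invariant metric on CLE$_4$ I: subsequential limits of the non-simple CLE graph metric. arXiv:2609.04138, 2026.

\bibitem[KKMT26b]{II} E.~Kammerer, K.~Kavvadias, J.~Miller, and Y.~Tian. The conformally invariant metric on CLE$_4$ II: existence of geodesics. arXiv:2609.04139, 2026.

\bibitem[KKMT26c]{III} E.~Kammerer, K.~Kavvadias, J.~Miller, and Y.~Tian. The conformally invariant metric on CLE$_4$ III: uniqueness. arXiv:2609.04140, 2026.

\bibitem[LV73]{LV73} O.~Lehto and K.~I.~Virtanen. \emph{Quasiconformal mappings in the plane}. Springer, second edition, 1973.

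\bibitem[Mos68]{Mos68} G.~D.~Mostow. Quasi-conformal mappings in $n$-space and the rigidity of hyperbolic space forms. \emph{Publ. Math. IH\'ES} 34, 1968.

\bibitem[MS21]{MS21} J.~Miller and S.~Sheffield. Liouville quantum gravity and the Brownian map III: the conformal structure is determined. \emph{Probab. Theory Related Fields} 179, 2021.

\bibitem[MT26]{MT26} J.~Miller and Y.~Tian. Quasisymmetric rigidity of the Brownian sphere. arXiv:2606.10973, 2026.

\bibitem[Nta21]{Nta21} D.~Ntalampekos. Non-removability of Sierpi\'nski carpets. \emph{Indiana Univ. Math. J.} 70, 2021.

\bibitem[Nta23]{Nta23} D.~Ntalampekos. Conformal uniformization of planar packings by disk packings. \emph{Adv. Math.} 428, 2023.

\bibitem[Pom92]{Pom92} Ch.~Pommerenke. \emph{Boundary behaviour of conformal maps}. Springer, 1992.

\bibitem[She09]{She09} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147, 2009.

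\bibitem[SSW09]{SSW09} O.~Schramm, S.~Sheffield, and D.~B.~Wilson. Conformal radii for conformal loop ensembles. \emph{Comm. Math. Phys.} 288, 2009.

\bibitem[SW12]{SW12} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.} 176, 2012.

\bibitem[SWW17]{SWW17} S.~Sheffield, S.~S.~Watson, and H.~Wu. Simple CLE in doubly connected domains. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\bibitem[Why58]{Why58} G.~T.~Whyburn. Topological characterization of the Sierpi\'nski curve. \emph{Fund. Math.} 45, 1958.

\bibitem[WW13]{WW13} W.~Werner and H.~Wu. On conformally invariant CLE explorations. \emph{Comm. Math. Phys.} 320, 2013.

\end{thebibliography}

\end{document}
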